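# The best constant in Rosenthal's inequality for every exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact upper bound for $\mathbb E|\sum X_i|^p$ over independent centered random variables with prescribed $\sum\mathbb E|X_i|^p$ and $\sum \mathbb EX_i^2$, in the two ranges that were open: $3<p<4$ and $4<p<5$. The values are those conjectured by Pinelis. Consequently the best constant in Rosenthal's inequality is $1+\mathbb E|Z|^p$ for $2<p\le4$ and $\mathbb E|\Pi_1-1|^p$ for $p\ge4$, where $Z$ is standard Gaussian and $\Pi_1$ is Poisson with mean 1.

## 1. Introduction

Let $p>2$ and $A,B>0$. Let $\mathcal X_p(A,B)$ be the class of finite sequences $(X_i)$ of independent centered real random variables with
$$\sum_i\mathbb E|X_i|^p=A,\qquad \sum_i\mathbb EX_i^2=B.$$
Write $S=\sum_iX_i$, and let $\mathcal E_p(A,B)$ be the supremum of $\mathbb E|S|^p$ over this class. Rosenthal's inequality [12] states that
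$$\mathbb E|S|^p\le C_p\max\{A,B^{p/2}\}.\tag{1}$$

Throughout, $Z$ is standard Gaussian, $\Pi_\lambda$ is Poisson with mean $\lambda$, and $P_\lambda=\Pi_\lambda-\lambda$. Different random variables in one expression are independent.

### Previous results

Johnson, Schechtman and Zinn [10] showed that the optimal growth of $C_p^{1/p}$ is $p/\log p$. For *symmetric* summands, the exact bounds are due to Utev [14], Figiel, Hitczenko, Johnson, Schechtman and Zinn [5], and Ibragimov and Sharakhmetov [8]. See [3] for refinements.

Without symmetry, Bestsennaya and Utev [2] found $\mathcal E_p(A,B)$ for even integers $p$. The best previous result is that of Pinelis [11], which treats $2<p\le3$ and $p\ge5$. In particular, building on work of Tyurin, he proved [11, Theorem 1.5]
$$\mathcal E_p(A,B)=A+B^{p/2}\,\mathbb E|Z|^p\qquad(2<p\le3).\tag{2}$$
He left $p\in(3,4)\cup(4,5)$ open, conjectured the answer, and remarked that this case "may be exceedingly difficult" [11, after Corollary 1.7]. To my knowledge it has remained open.

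### New results

**Theorem 1.** Let $A,B>0$, $c=(A/B)^{1/(p-2)}$ and $\lambda=B/c^2$. Then
$$\mathcal E_p(A,B)=\begin{cases}A+B^{p/2}\,\mathbb E|Z|^p,&3\le p\le4,\\[2pt] c^p\,\mathbb E|\Pi_\lambda-\lambda|^p,&p\ge4.\end{cases}$$

The new cases are $3<p<4$ and $4<p<5$. Together with (2), this solves the problem for all $p>2$.

**Corollary 2.** (a) The best constant in (1) is
$$C_p=1+\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big)\quad(2<p\le4),\qquad C_p=\frac1e\sum_{k\ge0}\frac{|k-1|^p}{k!}\quad(p\ge4).$$
(b) If $4\le q\le p$, the supremum of $\mathbb E|S|^q$ over $\mathcal X_p(A,B)$ is $c^q\,\mathbb E|P_\lambda|^q$.

Pinelis also considers an auxiliary independent summand $W\in L_p$. Let $\mathcal E_p^W(A,B)$ be the supremum of $\mathbb E|W+S|^p$ over $\mathcal X_p(A,B)$. Section 7 shows that the formulas he conjectured for general $W$ fail. For $p>4$, the following holds instead.

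**Theorem 3.** If $p>4$ and $W\in L_p$, then
$$\mathcal E_p^W(A,B)=\sup\,\mathbb E|W+aP_\mu-bP_\nu|^p,$$
where the supremum is over $a,b>0$ and $\mu,\nu\ge0$ with $a^p\mu+b^p\nu=A$ and $a^2\mu+b^2\nu=B$.

### Method

We start from the idea used by Jiao, Sukochev, Xie and Zanin for $\Phi$-moments [9, Lemmas 3.2 and 3.4]. Each summand is dominated, with no loss of constant, by its image under the Kruglov operator (see [1]). The sum of these images is a compound Poisson variable that depends only on the disjoint sum of the summands. In [9] this is done for positive summands and gives estimates up to constants. We use the centered form of the domination, which goes back to Utev [14], and optimize exactly over the disjoint sum, using first variations as in [11].

For $3\le p<4$, a Fourier formula then finishes the proof. For $p>4$ there are two new steps.

- A differential inequality coupling the jumps $u$ and $-u$ shows that a maximizer has at most one jump size of each sign (Section 4).
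- A skewness property of the Poisson law shows that giving both jumps the same sign strictly increases the moment (Sections 5 and 6).

The only non-textbook result used in the proof of Theorem 1 is a classical bound on Ramanujan's sequence $\theta_j$, stated in Section 5.

## 2. The Kruglov reduction

Fix $p\ge3$ and $W\in L_p$, and put $f(x)=|x|^p$. For a finite positive measure $H$ with compact support, let $Y_H$ be the infinitely divisible variable with characteristic function $e^{\psi_H}$, where
$$\psi_H(t)=\int\frac{e^{itu}-1-itu}{u^2}\,H(du).$$
The integrand is $-t^2/2$ at $u=0$. The variable $Y_H$ is centered and has variance $H(\mathbb R)$. In law,
$$Y_{H+G}=Y_H+Y_G,\qquad Y_{w\delta_0}=\sqrt w\,Z,\qquad Y_{w\delta_u}=uP_{w/u^2}\quad(u\ne0).$$

If $H$ is supported in $[-M,M]$, then $\mathbb Ee^{\pm Y_H}\le\exp(e^MH(\mathbb R)/2)$. Hence, on such measures, $H\mapsto\mathbb Eg(Y_H)$ is weakly continuous for every continuous $g$ of polynomial growth.

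Put $F(H)=\mathbb Ef(W+Y_H)$. Let $\mathcal H(A,B)$ be the set of compactly supported positive measures with
$$H(\mathbb R)=B,\qquad\int|u|^{p-2}H(du)=A.$$
It contains $B\delta_c$.

**Lemma 4** (cf. [14], [11, Section 2.1]).

(a) $\mathcal E_p^W(A,B)\le\sup_{H\in\mathcal H(A,B)}F(H)$.

(b) If $H\in\mathcal H(A,B)$ has finite support not containing $0$, then $Y_H$ is a limit in law of sums from $\mathcal X_p(A,B)$. In particular, $F(H)\le\mathcal E_p^W(A,B)$.

*Proof.* (a) Let $X$ be bounded and centered, and let $T_k$ be the sum of $k$ independent copies of $X$. The Kruglov transform of $X$ is $KX=T_{\Pi_1}$. It has the law of $Y_H$ with $H(du)=u^2\,\mathbb P(X\in du)$.

Since $f''$ is convex, the function $g(x)=\mathbb Ef(x+X)-f(x)$ satisfies $g''\ge0$. The sequence $a_k=\mathbb Ef(x+T_k)$ therefore has nondecreasing increments $a_{k+1}-a_k=\mathbb Eg(x+T_k)$. Jensen's inequality gives $a_1\le\mathbb Ea_{\Pi_1}$, that is,
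$$\mathbb Ef(x+X)\le\mathbb Ef(x+KX)\qquad(x\in\mathbb R).$$
Replacing bounded centered summands one at a time, we obtain
$$\mathbb Ef(W+S)\le F(H'),\qquad H'(du)=u^2\sum_i\mathbb P(X_i\in du).\tag{3}$$

For general $(X_i)\in\mathcal X_p(A,B)$, apply (3) to the variables
$$(1-\eta)\big(X_i1_{\{|X_i|\le m\}}-\mathbb EX_i1_{\{|X_i|\le m\}}\big),\qquad 0<\eta<1.$$
For large $m$, their moment sums satisfy $A'<A$ and $B'<B$. Take any $H''\in\mathcal H(A-A',B-B')$. Then $H'+H''\in\mathcal H(A,B)$, and $F(H')\le F(H'+H'')$ by Jensen's inequality. Let $m\to\infty$ and then $\eta\to0$.

(b) For $t\in[\frac12,2]$ and large $n$, let $\xi_1,\dots,\xi_n$ be i.i.d., equal to $u\in\operatorname{supp}H$ with probability $tH(\{u\})/(nu^2)$, and equal to $0$ otherwise. The moment sums $A_n(t)$ and $B_n(t)$ of $(\xi_i-\mathbb E\xi_i)$ are continuous in $t$ and converge uniformly to $tA$ and $tB$. Thus $A_n(t)/B_n(t)^{p/2}\to t^{1-p/2}A/B^{p/2}$.

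By the intermediate value theorem, there are $t_n\to1$ and scale factors $s_n\to1$ for which $(s_n(\xi_i-\mathbb E\xi_i))\in\mathcal X_p(A,B)$. The sums converge in law to $Y_H$ by the Poisson limit theorem. Fatou's lemma gives the last assertion. ∎

For $V\in L_p$, define
$$D_V(u)=\int_0^1(1-s)\,\mathbb Ef''(V+su)\,ds.$$

**Lemma 5.** For finite positive measures $G,H$ with compact support, as $\tau\downarrow0$,
$$F((1-\tau)H+\tau G)=F(H)+\tau\int D_{W+Y_H}\,d(G-H)+o(\tau).$$

*Proof.* The function $g(x)=\mathbb Ef(W+x)$ is $C^2$, and $g,g',g''$ have polynomial growth. The Lévy process with marginals $Y_{tG}$ has bounded jumps and generator
$$\mathcal L_Gg(x)=\int\!\!\int_0^1(1-s)g''(x+su)\,ds\,G(du).$$
Dynkin's formula and the continuity noted above give
$$F((1-\tau)H+\tau G)-F((1-\tau)H)=\tau\int_0^1\mathbb E\,\mathcal L_Gg\big(Y_{(1-\tau)H+t\tau G}\big)\,dt=\tau\int D_{W+Y_H}\,dG+o(\tau).$$
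Subtract the same identity with $G=H$. ∎

## 3. Proof of Theorem 1 for $3\le p\le4$

Take $W=0$. If $p=4$, then $\mathbb EY_H^4=A+3B^2$ for every $H\in\mathcal H(A,B)$. Lemma 4 gives $\mathcal E_4(A,B)=A+3B^2$, which agrees with both formulas in Theorem 1.

Let $3\le p<4$. We use the Fourier representation familiar from Haagerup's work [7]. By scaling, there is $b_p>0$ such that
$$|x|^p=b_p\int_0^\infty\Big(\cos tx-1+\frac{t^2x^2}2\Big)\frac{dt}{t^{p+1}}.$$
The integrand is nonnegative. For $H\in\mathcal H(A,B)$ and $\psi=\psi_H$, Tonelli's theorem gives
$$\mathbb E|Y_H|^p=b_p\int_0^\infty\Big(\operatorname{Re}e^{\psi}-1+\frac{Bt^2}2\Big)\frac{dt}{t^{p+1}},\qquad A=b_p\int_0^\infty\Big(\operatorname{Re}\psi+\frac{Bt^2}2\Big)\frac{dt}{t^{p+1}}.$$
Hence
$$\mathbb E|Y_H|^p-A=b_p\int_0^\infty\operatorname{Re}\big(e^{\psi}-1-\psi\big)\frac{dt}{t^{p+1}}.\tag{4}$$

We have $\operatorname{Re}\psi\le0$ and $|\psi|\le Bt^2/2$. Since $e^x-1-x$ decreases on $(-\infty,0]$,
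$$\operatorname{Re}(e^\psi-1-\psi)\le e^{\operatorname{Re}\psi}-1-\operatorname{Re}\psi\le e^{-Bt^2/2}-1+\frac{Bt^2}2.$$
So the right side of (4) is at most $\mathbb E|\sqrt B\,Z|^p$. Lemma 4(a) gives the upper bound.

For large $k$, choose $w_k\in(0,B)$ such that $H_k=(B-w_k)\delta_{1/k}+w_k\delta_k$ belongs to $\mathcal H(A,B)$. Then $w_k\to0$, so $\psi_{H_k}(t)\to-Bt^2/2$. For $\operatorname{Re}z\le0$ we have $|e^z-1-z|\le\min(|z|^2/2,\,2|z|)$. Dominated convergence in (4) now gives
$$\mathbb E|Y_{H_k}|^p\to A+B^{p/2}\,\mathbb E|Z|^p.$$
Lemma 4(b) completes the proof. ∎

## 4. At most one jump size of each sign

In Sections 4 and 6 we assume $p>4$ and write
$$r=p-4>0,\qquad\kappa=p(p-1)(p-2)(p-3).$$
Then $f\in C^4$, with
$$f''(x)=\frac{\kappa|x|^{r+2}}{(r+1)(r+2)},\qquad f'''(x)=\frac{\kappa x|x|^r}{r+1},\qquad f^{(4)}(x)=\kappa|x|^r.$$
In particular, $D_V\in C^2$. Consider the operator
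$$\mathcal Th(u)=(r+1)uh'(u)-u^2h''(u)-\frac{r+1}2\big(h(u)-h(-u)\big).$$
It annihilates both constraint functions, $1$ and $|u|^{p-2}$.

**Lemma 6.** If $V\in L_p$ is not almost surely zero, then $\mathcal TD_V(u)>0$ for all $u\ne0$.

*Proof.* Differentiation under the integral gives $\mathcal TD_V(u)=\int_0^1(1-s)\,\mathbb E\,\omega(V,su)\,ds$, where
$$\begin{aligned}\omega(y,z)&=(r+1)zf'''(y+z)-z^2f^{(4)}(y+z)-\frac{r+1}2\big(f''(y+z)-f''(y-z)\big)\\&=\kappa\Big(yz|y+z|^r-\frac{|y+z|^{r+2}-|y-z|^{r+2}}{2(r+2)}\Big).\end{aligned}$$
Put $a=(y+z)^2$ and $b=(y-z)^2$, so that $a-b=4yz$. Then
$$\omega(y,z)=\frac\kappa4\int_b^a\big(a^{r/2}-v^{r/2}\big)\,dv.$$
This is nonnegative for either order of $a$ and $b$, and it is positive when $yz\ne0$. ∎

For $M>c$, let $\mathcal H_M$ consist of the measures in $\mathcal H(A,B)$ supported in $[-M,M]$. This set is nonempty, convex and weakly compact, so $F$ attains its maximum on it.

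**Proposition 7.** Every maximizer of $F$ on $\mathcal H_M$ has the form $w_1\delta_a+w_2\delta_{-b}$, with $a,b\in(0,M]$ and $w_1,w_2\ge0$.

*Proof.* Let $H$ be a maximizer, $V=W+Y_H$ and $D=D_V$. The variance of $V$ is at least $B$, so Lemma 6 applies. By Lemma 5, $H$ maximizes $\int D\,dG$ over $G\in\mathcal H_M$.

For $v\in[0,M^{p-2}]$, let $\varphi(v)$ be the maximum of $\int D\,d\rho$ over probability measures $\rho$ on $[-M,M]$ with $\int|u|^{p-2}d\rho=v$. The function $\varphi$ is finite and concave. It therefore has a supporting line $\alpha+\beta v$ at the interior point $v=A/B$. It follows that
$$R(u):=\alpha+\beta|u|^{p-2}-D(u)\ge0\quad\text{on }[-M,M],\qquad\int R\,dH=0.$$
Thus $H$ is carried by the zeros of the $C^2$ function $R$.

We have $R''(0)=-\frac\kappa{12}\mathbb E|V|^r<0$. So $0$ is not a local minimum of $R$, and hence $R(0)\ne0$.

By Lemma 6, $\mathcal TR=-\mathcal TD<0$ away from $0$. Therefore
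$$u^2R''(u)-(r+1)uR'(u)+\frac{r+1}2R(u)>\frac{r+1}2R(-u)\ge0\qquad(0<|u|\le M).\tag{5}$$
Suppose that $R$ has two zeros of the same sign in $[-M,M]$. On the interval between them, $R(u)/|u|$ attains its maximum at some interior point $u_0$. At that point, $u_0R'(u_0)=R(u_0)$ and $R''(u_0)\le0$. The left side of (5) is then at most $-\frac{r+1}2R(u_0)\le0$, a contradiction. ∎

*Proof of Theorem 3.* Every $H\in\mathcal H(A,B)$ lies in some $\mathcal H_M$. Lemma 4(a) and Proposition 7 give the upper bound. Lemma 4(b) gives the lower bound. ∎

## 5. A skewness property of the Poisson law

For a centered random variable $U$, put
$$\Delta_U(x)=\mathbb E(U-x)_+-\mathbb E(-U-x)_+\qquad(x\ge0).$$
For $U=P_\lambda$ this function can be negative near $0$, for example when $\lambda=0.8$. We show that its Abel transform is nevertheless positive.

**Proposition 8.** For all $\lambda>0$ and $z>0$,
$$\int_z^\infty\frac{\Delta_{P_\lambda}(x)}{\sqrt{x^2-z^2}}\,dx>0.$$

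In this section $\lambda>0$ is arbitrary. Write $\Delta=\Delta_{P_\lambda}$ and $\pi_j=\mathbb P(\Pi_\lambda=j)$, with $\pi_j=0$ for $j<0$. Put
$$n=\lfloor\lambda\rfloor+1,\qquad\varepsilon=n-\lambda\in(0,1],\qquad\gamma=2\,\mathbb P(\Pi_\lambda\le n-1)-1.$$
Since $\Delta(0)=0$ and $(a-x)_+=a-x+(x-a)_+$, we have
$$\Delta(x)=\gamma x+\sum_{i\ge0}\pi_{n+i}(x-\varepsilon-i)_+-\sum_{i\ge1}\pi_{n-i}(x+\varepsilon-i)_+.\tag{6}$$
So $\Delta$ is concave on $[0,\varepsilon]$ and on each interval $[\varepsilon+i,\varepsilon+i+1]$, $i\ge0$. By its definition, $\Delta(x)>0$ for $x\ge\lambda$, and $\Delta$ decays at least exponentially.

**Lemma 9.** If $\Delta(\varepsilon+i_0)\ge0$ for some integer $i_0\ge0$, then $\Delta\ge0$ on $[\varepsilon+i_0,\infty)$.

*Proof.* Put $d_i=\Delta(\varepsilon+i)$. By piecewise concavity, it suffices to prove $d_i\ge0$ for $i\ge i_0$.

Let $\ell(y)=\mathbb E(1-|\Pi_\lambda-y|)_+$ be the linear interpolation of $(\pi_j)$. For $i\ge0$, let $Q_i=\ell(n-2\varepsilon-i)/\pi_{n+i}$. The definition of $\Delta$ gives
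$$d_{i+1}-2d_i+d_{i-1}=\pi_{n+i}(1-Q_i)\qquad(i\ge1).\tag{7}$$

We first check that $Q_0\ge1$. Note that $\pi_n=\pi_{n-1}(1-\varepsilon/n)\le\pi_{n-1}$. If $\varepsilon\le\frac12$, then $\ell(n-2\varepsilon)$ is a convex combination of $\pi_{n-1}$ and $\pi_n$, so it is at least $\pi_n$. If $\varepsilon>\frac12$, then
$$\ell(n-2\varepsilon)=\pi_{n-1}\Big(1-(2\varepsilon-1)\frac{1-\varepsilon}\lambda\Big)\ge\pi_n,$$
because $2\varepsilon-1\le\varepsilon$ and $(1-\varepsilon)/\lambda\le1/n$.

Next write $n-2\varepsilon=m-\sigma$, with $m$ an integer and $\sigma\in[0,1)$. Since $-1<n-2\varepsilon<n$, we have $0\le m\le n$. Then $Q_i=0$ for $i>m$, while
$$Q_i=\frac{\pi_{m-i}}{\pi_{n+i}}\Big(1-\sigma+\sigma\frac{m-i}\lambda\Big)\qquad(0\le i\le m).$$
The second factor is positive and affine in $i$. The successive ratios of the first factor are $(m-i)(n+i+1)/\lambda^2$, and they decrease in $i$ because $m\le n$. Hence $(Q_i)_{0\le i\le m}$ is log-concave. Together with $Q_0\ge1$, this shows that $\{i:Q_i\ge1\}=\{0,\dots,J\}$ for some $J$.

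By (7), the sequence $(d_i)_{i\ge J}$ is convex. It tends to $0$, so it is nonnegative. Also by (7), $(d_i)_{0\le i\le J}$ is concave. If $i_0<J$, the inequalities $d_{i_0}\ge0$ and $d_J\ge0$ therefore give $d_i\ge0$ for all $i$ between them. ∎

Ramanujan's numbers $\theta_j$ are defined by
$$\mathbb P(\Pi_j\le j-1)+\theta_j\,\mathbb P(\Pi_j=j)=\tfrac12.$$
Szegő [13] and Watson [15] proved that $\theta_j$ decreases to $1/3$; see [6] for sharper bounds. We need only the consequence
$$\theta_j\le\theta_1=\frac e2-1<\frac38\qquad(j\ge1).$$

**Lemma 10.** We have $\gamma\ge(2\varepsilon-\frac34)\pi_n$. If $n\ge2$ and $\varepsilon\ge\frac38$, then also $\gamma\ge(2\varepsilon-\frac34)\pi_{n-1}$.

*Proof.* For $j\ge1$, let
$$\Psi_j(s)=\mathbb P(\Pi_s\le j-1)+\big(\tfrac38+s-j\big)\mathbb P(\Pi_s=j).$$
Then $\Psi_j(j)\ge\frac12$, and
$$\Psi_j'(s)=\mathbb P(\Pi_s=j)\,\frac{s-j}s\,\big(j+\tfrac58-s\big).$$
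So $\Psi_j\ge\frac12$ on $(0,j+\frac58]$. Take $s=\lambda$, first with $j=n$ and then with $j=n-1$. ∎

*Proof of Proposition 8.*

**Case 1: $\varepsilon\ge\frac38$.** We claim that $\Delta(\varepsilon)\ge0$.

- If $\varepsilon\le\frac12$, then $\Delta(\varepsilon)=\gamma\varepsilon\ge0$ by (6) and Lemma 10.
- If $\varepsilon>\frac12$ and $n=1$, then $\varepsilon>\lambda$, so $\Delta(\varepsilon)>0$.
- If $\varepsilon>\frac12$ and $n\ge2$, then
$$\Delta(\varepsilon)=\gamma\varepsilon-(2\varepsilon-1)\pi_{n-1}\ge\pi_{n-1}\big(2\varepsilon^2-\tfrac{11}4\varepsilon+1\big)>0,$$
because the discriminant $\frac{121}{16}-8$ is negative.

Concavity on $[0,\varepsilon]$ and Lemma 9 give $\Delta\ge0$ everywhere. Since $\Delta>0$ on $[\lambda,\infty)$, the integral is positive.

**Case 2: $\varepsilon<\frac38$.** Put $L=1-\varepsilon$. By (6), the function
$$h(x):=\frac{\Delta(x)}x=\gamma+\pi_n\Big(1-\frac\varepsilon x\Big)_+\qquad(0<x\le L)$$
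is nondecreasing. By Lemma 10,
$$\frac1{\pi_n}\int_0^Lh(x)\,dx=\frac{\gamma L}{\pi_n}+1-2\varepsilon-\varepsilon\log\frac L\varepsilon\ \ge\ \frac14+\frac34\varepsilon-2\varepsilon^2-\varepsilon\log\frac{1-\varepsilon}\varepsilon.$$
The right side is nonnegative, as follows.

- For $\varepsilon\le\frac14$, use $\log y\le\frac y4+\log4-1\le\frac y4+\frac12$. The right side is at least $\frac\varepsilon2-2\varepsilon^2\ge0$.
- For $\frac14\le\varepsilon\le\frac38$, use $\log y\le y/e\le\frac38y$. The right side is at least $-\frac18+\frac98\varepsilon-2\varepsilon^2$. This concave function takes the values $\frac1{32}$ and $\frac1{64}$ at the endpoints.

Thus $\int_0^Lh\ge0$. Since $h$ is nondecreasing, it follows that $\Delta(L)\ge0$.

Next we show $\Delta(1+\varepsilon)\ge0$. For $n=1$ this holds because $1+\varepsilon>\lambda$. For $n\ge2$ we have $\lambda>\frac32$ and $\pi_{n-1}=\pi_n(1+\varepsilon/\lambda)$. So (6) and Lemma 10 give
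$$\begin{aligned}\Delta(1+\varepsilon)&=\gamma(1+\varepsilon)+\pi_n-2\varepsilon\pi_{n-1}\\&\ge\pi_n\Big(\frac14-\frac34\varepsilon+2\varepsilon^2\Big(1-\frac1\lambda\Big)\Big)\ge\pi_n\Big(\frac14-\frac34\varepsilon+\frac23\varepsilon^2\Big)>0,\end{aligned}$$
because the discriminant $\frac9{16}-\frac23$ is negative. Concavity on $[L,1+\varepsilon]\subset[\varepsilon,1+\varepsilon]$ and Lemma 9 now give $\Delta\ge0$ on $[L,\infty)$.

The integral over $x\ge\max(z,L)$ is therefore positive. If $z<L$, the substitution $x^2=s^2L^2+(1-s^2)z^2$ and the monotonicity of $h$ handle the remaining part:
$$\int_z^L\frac{\Delta(x)\,dx}{\sqrt{x^2-z^2}}=\sqrt{L^2-z^2}\int_0^1h\Big(\sqrt{s^2L^2+(1-s^2)z^2}\Big)ds\ge\sqrt{L^2-z^2}\int_0^1h(sL)\,ds\ge0.$$
This completes the proof. ∎

## 6. Aligning the jumps

**Proposition 11.** Let $p>4$ and $a,b,\mu,\nu>0$. Then
$$\mathbb E|aP_\mu+bP_\nu|^p>\mathbb E|aP_\mu-bP_\nu|^p.$$

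*Proof.* Put $U=aP_\mu$ and $V=bP_\nu$. For an odd $C^2$ function $g$, Taylor's formula reads
$$g(y)=g'(0)y+\int_0^\infty g''(x)\big[(y-x)_+-(-y-x)_+\big]dx.$$
Hence $\mathbb Eg(U)=\int_0^\infty g''\Delta_U$ whenever $g''$ has polynomial growth, and likewise for $V$. The function $f(x+y)-f(x-y)$ is odd in each variable. Applying the identity in each variable gives
$$\mathbb Ef(U+V)-\mathbb Ef(U-V)=\kappa\int_0^\infty\!\!\int_0^\infty k_r(x,y)\,\Delta_U(x)\Delta_V(y)\,dx\,dy,\tag{8}$$
where $k_r(x,y)=(x+y)^r-|x-y|^r$. The integral converges absolutely.

For $s\ge0$ and $z>0$, define
$$I_s^U(z)=\int_z^\infty(x^2-z^2)^{(s-1)/2}\Delta_U(x)\,dx.$$
Since $\Delta_U(x)=a\Delta_{P_\mu}(x/a)$, Proposition 8 gives $I_0^U>0$. For $s>0$, the beta integral
$$\int_z^x(w^2-z^2)^{s/2-1}(x^2-w^2)^{-1/2}\,2w\,dw=\operatorname{Beta}\big(\tfrac s2,\tfrac12\big)\,(x^2-z^2)^{(s-1)/2}$$
and Fubini's theorem express $I_s^U(z)$ as an integral of $I_0^U$ against a positive weight. Thus $I_s^U>0$ for every $s\ge0$, and similarly $I_s^V>0$.

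*Suppose $0<r\le1$.* Put $\beta_r=\operatorname{Beta}(1-\frac r2,\frac{1+r}2)$. We use the factorization
$$k_r(x,y)=\frac{4r}{\beta_r}\int_0^{\min(x,y)}(x^2-z^2)^{\frac{r-1}2}(y^2-z^2)^{\frac{r-1}2}z^{1-r}\,dz.\tag{9}$$
This formula is known from the theory of the odd part of fractional Brownian motion (cf. [4]). We verify it for $x\ne y$, which is all we need.

By symmetry and homogeneity, assume $x<y=1$. Substitute $z=x\sqrt v$ and expand in powers of $x$. With $(t)_j$ denoting the rising factorial, the integral in (9) equals
$$\frac x2\int_0^1v^{-r/2}(1-v)^{\frac{r-1}2}(1-x^2v)^{\frac{r-1}2}dv=\frac{\beta_r}2\sum_{j\ge0}\frac{(\frac{1-r}2)_j\,(1-\frac r2)_j}{j!\,(\frac32)_j}\,x^{2j+1}.$$
The coefficient in the sum is $(1-r)_{2j}/(2j+1)!=\frac1r\binom r{2j+1}$. So the integral equals $\frac{\beta_r}{4r}\big((1+x)^r-(1-x)^r\big)$, which proves (9).

The integrand in (9) is nonnegative and (8) converges absolutely, so Fubini's theorem applies. The double integral in (8) equals
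$$\frac{4r}{\beta_r}\int_0^\infty I_r^U(z)\,I_r^V(z)\,z^{1-r}\,dz>0.$$

*Suppose $r>1$.* Then $k_r(x,y)=\int_0^x\int_0^y\rho(z,w)\,dw\,dz$, where
$$\rho(z,w)=r(r-1)\big((z+w)^{r-2}+|z-w|^{r-2}\big)>0.$$
The double integral in (8) equals $\int_0^\infty\int_0^\infty\rho(z,w)\,I_1^U(z)\,I_1^V(w)\,dw\,dz>0$. ∎

**Proof of Theorem 1 for $p>4$.** Take $W=0$ and $M>c$. By Proposition 7, a maximizer of $F$ on $\mathcal H_M$ has the form $w_1\delta_a+w_2\delta_{-b}$. If both weights were positive, then $w_1\delta_a+w_2\delta_b\in\mathcal H_M$ would have a strictly larger value, by Proposition 11.

So the maximizer is a single atom, and the constraints force it to be $B\delta_c$ or $B\delta_{-c}$. Hence
$$\max_{\mathcal H_M}F=c^p\,\mathbb E|P_\lambda|^p\qquad\text{for every }M>c.$$
The two parts of Lemma 4 give $\mathcal E_p(A,B)=c^p\,\mathbb E|P_\lambda|^p$. ∎

**Proof of Corollary 2.** Let $A<A'$ and $B<B'$. Appending an independent sequence from $\mathcal X_p(A'-A,B'-B)$ and using Jensen's inequality shows that $\mathcal E_p(A,B)\le\mathcal E_p(A',B')$. The formulas in (2) and Theorem 1 are continuous, so $\mathcal E_p$ is nondecreasing in each argument.

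(a) With $m=\max(A,B^{p/2})$, we get
$$\mathcal E_p(A,B)\le\mathcal E_p(m,m^{2/p})=m\,\mathcal E_p(1,1).$$
So the best constant is $\mathcal E_p(1,1)$, which is the stated value.

(b) Hölder's inequality gives $\sum\mathbb E|X_i|^q\le Bc^{q-2}$. Therefore
$$\mathbb E|S|^q\le\mathcal E_q(Bc^{q-2},B)=c^q\,\mathbb E|P_\lambda|^q.$$
Sharpness follows from Lemma 4(b) with $H=B\delta_c$, and Fatou's lemma. ∎

## 7. The formulas do not extend to a general auxiliary summand

The conjecture in [11] also includes the identities
$$\mathcal E_p^W(A,B)=A+\mathbb E|W+\sqrt B\,Z|^p\qquad(3<p<4),\tag{10}$$
$$\mathcal E_p^W(A,B)=\max_\pm\mathbb E|W\pm cP_\lambda|^p\qquad(4<p<5,\ \mathbb EW=0).\tag{11}$$
Theorem 1 proves them for $W=0$. Both fail for general $W$. We use Lemma 4(b) and the case $H=0$ of Lemma 5:
$$F(\tau G)=\mathbb E|W|^p+\tau\int D_W\,dG+o(\tau).\tag{12}$$

**Failure of (10).** Suppose that (10) holds for a given $W$ and all $A,B$. Then $F(\tau\delta_u)\le\tau|u|^{p-2}+F(\tau\delta_0)$ for $u\neq0$. By (12), $D_W(u)\le D_W(0)+|u|^{p-2}$ for all $u$. Since $p-2>1$, this forces $D_W'(0)=0$, that is, $\mathbb E[\operatorname{sgn}(W)|W|^{p-3}]=0$. Every asymmetric centered two-point variable violates this condition.

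**Failure of (11).** Let $p>4$ not be an even integer. For a constant $y$, put
$$\begin{aligned}g_1(y)&=D_y(1)-D_y(-1)=f(y+1)-f(y-1)-2f'(y),\\ g_2(y)&=D_y'(1)+D_y'(-1)=f'(y+1)+f'(y-1)-2f'(y)-2g_1(y).\end{aligned}$$
The functions $y,g_1,g_2$ are odd. They are linearly independent, because no nontrivial combination of $f(y-1)$ and $f'(y-1)$ is analytic at $y=1$. So some finitely supported signed measure integrates them to $0,0,1$ respectively.

Replace each negative mass $-w\delta_y$ by $w\delta_{-y}$, and normalize. This gives a bounded centered $W$ with
$$D_W(1)=D_W(-1),\qquad D_W'(1)+D_W'(-1)>0.$$
Let $a=(1+\eta)^{1/(p-2)}$, $b=(1-\eta)^{1/(p-2)}$ and $G=\frac12(\delta_a+\delta_{-b})\in\mathcal H(1,1)$. For small $\eta>0$ we have $\int D_W\,dG>D_W(\pm1)$. By (12), for small $\tau>0$,
$$\mathcal E_p^W(\tau,\tau)\ge F(\tau G)>\max_\pm\mathbb E|W\pm P_\tau|^p.$$
This contradicts (11).

The example also applies to non-even $p\ge5$, where (11) is stated as part of [11, Theorem 1.3]. That statement therefore needs a restriction on the auxiliary summand. We have not used it, and Theorem 1 and Corollary 2(b) confirm its case $W=0$.
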